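\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{MT}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\W}{\wedge}
\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{{\rm G}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\frr}{\mathfrak{r}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\frgl}{\mathfrak{gl}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frso}{\mathfrak{so}}
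\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\title[Closed G$_2$-structures on non-solvable Lie algebras]{A short classification of unimodular non-solvable Lie algebras with closed G$_{\mathbf2}$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the classification, due to Fino and Raffero, of the seven-dimensional unimodular non-solvable Lie algebras carrying a closed G$_2$-structure.
It uses neither computer algebra nor the classifications of four- and seven-dimensional Lie algebras.
Three coordinate-free obstructions rule out all Lie algebras outside the list, and one formula gives a closed G$_2$-structure on all those in it.
\end{abstract}
\maketitle

\section{Introduction}
On a 7-manifold, a $\G_2$-structure can be described as a 3-form $\f$ such that $\iota_v\f\W\iota_v\f\W\f\neq0$ for every nonzero tangent vector $v$.
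It is {\em closed} when $d\f=0$. Closedness is one of the two equations which together force the holonomy of the associated metric to lie in $\G_2$ (see \cite{Bry}).

Since the work of Fern\'andez \cite{Fer}, left-invariant forms on Lie groups have been a main source of examples.
The groups having a lattice, which give compact examples, are unimodular \cite{Mil}.
Conti and Fern\'andez \cite{CoFe} solved the existence problem for nilpotent Lie algebras,
and Fino, Raffero and Salvatore \cite{FRS} solved it for unimodular Lie algebras with non-trivial center.

This note concerns the non-solvable unimodular case, which was settled by Fino and Raffero \cite{FiRa}.
In the statement of their theorem, a Lie algebra $\frg$ is encoded by the differentials $(de^1,\ldots,de^7)$ of a basis of $\frg^*$, and $e^{ij}$ stands for $e^i\W e^j$.
The names $\frq_i$ are taken from \cite{FMR}.

\begin{MT}[\cite{FiRa}]
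A unimodular non-solvable real Lie algebra of dimension seven carries a closed $\G_2$-structure if and only if it is isomorphic to one of
\begin{align*}
\frq_1&=\left(-e^{23},-2e^{12},2e^{13},0,-e^{45},\tfrac12e^{46}-e^{47},\tfrac12e^{47}\right),\\
\frq_2&=\left(-e^{23},-2e^{12},2e^{13},0,-e^{45},-\mu\,e^{46},(1+\mu)\,e^{47}\right),\quad -1<\mu\leq-\tfrac12,\\
\frq_3&=\left(-e^{23},-2e^{12},2e^{13},0,-\mu\,e^{45},\tfrac{\mu}{2}e^{46}-e^{47},e^{46}+\tfrac{\mu}{2}e^{47}\right),\quad \mu>0,\\
\frq_4&=\left(-e^{23},-2e^{12},2e^{13},-e^{14}-e^{25}-e^{47},e^{15}-e^{34}-e^{57},2e^{67},0\right).
\end{align*}
Each of $\frq_1,\frq_2,\frq_3$ is the direct product of $\frsl(2,\R)$ and a centerless radical, whereas the Levi decomposition of $\frq_4$ is non-trivial.
\end{MT}

The only earlier proof known to us is the original one. It starts from the classification of four-dimensional solvable Lie algebras \cite{Mub}
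and from Turkowski's tables of Lie algebras with non-trivial Levi decomposition \cite{Tur}.
For the centerless candidates, the general closed 3-form and its bilinear form are computed with Maple and examined one at a time,
and existence is shown by four separate examples.

Our aim is a proof which needs neither these lists nor these computations. As in \cite{FiRa}, the first step is to show that the center is trivial ($\S$\ref{SPrel}).
An elementary argument then shows that either the radical is abelian or the nilradical is $\R^3$ ($\S$\ref{SStruct}).
In the latter case ($\S$\ref{SNonAb}), a trace argument excludes the Levi factor $\frso(3)$. What remains are the semidirect products
\[
\frgl(2,\R)\ltimes_\rho\R^3,\qquad \rho:\frgl(2,\R)\rightarrow\frsl(3,\R),\quad \det\rho(\mathrm{Id})\neq0.
\]
They are exactly the Lie algebras of the theorem, and a single construction applies to all of them.
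If the radical is abelian ($\S$\ref{SAb}), a closed $\G_2$-structure would make $\SU(2)$ or $\SL(2,\R)$ diffeomorphic to $\R^3$.

Two geometric ideas come from elsewhere. The construction of $\G_2$-structures from triples of 2-forms in dimension four goes back to Donaldson (see \cite{FiYa}).
The passage from coassociative fibrations to spacelike immersions in $\R^{3,3}$ appears in Baraglia's study of semi-flat $\G_2$-manifolds \cite{Bar}.
We prove what we need of both, so that only textbook results are quoted.
The paper \cite{FiRa} also contains a separate result on non-unimodular Lie algebras, which is not part of the above theorem and is not discussed here.

\section{$\G_2$-structures on Lie algebras}\label{SPrel}
All Lie algebras and modules are real and finite-dimensional. Our convention for the differential of a $k$-form $\alpha$ on a Lie algebra $\frg$ is
\begin{equation}\label{CE}
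d\alpha(v_0,\ldots,v_k)=\sum_{i<j}(-1)^{i+j}\alpha([v_i,v_j],v_0,\ldots,\widehat{v_i},\ldots,\widehat{v_j},\ldots,v_k).
\end{equation}
The natural action of $v\in\frg$ on forms is $v\cdot\alpha=\iota_vd\alpha+d\iota_v\alpha$. For a volume form $\nu$, this gives $d\iota_v\nu=-\tr(\ad_v)\,\nu$.
Hence exact forms of top degree vanish if $\frg$ is {\em unimodular}, that is, if $\tr(\ad_v)=0$ for all $v$.

We use the following standard description of $\G_2$-structures (cf.~\cite{Hit}).

\begin{definition}
A 3-form $\f$ on a seven-dimensional vector space $V$ is a {\em $\G_2$-structure} if the symmetric bilinear form
\[
b_\f(v,w)=\tfrac16\,\iota_v\f\W\iota_w\f\W\f\in\Lambda^7V^*\cong\R
\]
is positive or negative definite. When $V$ is a Lie algebra, $\f$ is {\em closed} if $d\f=0$.
\end{definition}

We need two known facts of linear algebra. The first will give obstructions, and the second (cf.~\cite[Lemma 2.2]{FiYa}) will give examples.

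\begin{lemma}\label{cross}
If $\f$ is a $\G_2$-structure and $v,w$ are linearly independent, then the 1-form $\f(v,w,\cdot)$ is not zero.
\end{lemma}
\begin{proof}
Otherwise, $\iota_v\iota_w$ would annihilate the volume form $\iota_v\f\W\iota_v\f\W\f$.
\end{proof}

\begin{lemma}\label{triple}
Let $W$ and $U$ be vector spaces of dimension four and three, and let $\{u^1,u^2,u^3\}$ be a basis of $U^*$.
Suppose that all non-trivial linear combinations of $\omega_1,\omega_2,\omega_3\in\Lambda^2W^*$ are nondegenerate. Then
\[
\f=\lambda\,u^{123}+\omega_1\W u^1+\omega_2\W u^2+\omega_3\W u^3
\]
is a $\G_2$-structure on $W\oplus U$ for one of the two values $\lambda=\pm1$.
\end{lemma}
\begin{proof}
Let $w\in W$ and $u\in U$ be nonzero. All terms of $b_\f(w,u)$ have odd degree in $W^*$, so $b_\f(w,u)=0$. With $\omega_u=\sum_i u^i(u)\,\omega_i$, we have
\[
b_\f(u,u)=\tfrac{\lambda}{2}\,\omega_u\W\omega_u\W u^{123}\neq0.
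\]
Next, $\iota_w\f=\sum_i\iota_w\omega_i\W u^i$, so $b_\f(w,w)$ does not depend on $\lambda$.
The 1-forms $\iota_w\omega_i$ are linearly independent by hypothesis, whence $\iota_w\big(b_\f(w,w)\big)=\frac16(\iota_w\f)^3\neq0$.
Thus $b_\f$ is definite on both $W$ and $U$, and we choose $\lambda$ so that the two signs agree.
\end{proof}

Recall Whitehead's lemma \cite[Ch.~III]{Jac}: if $\frs$ is semisimple, $M$ is an $\frs$-module, and a linear map $c:\frs\rightarrow M$ satisfies
\begin{equation}\label{cocycle}
c([X,Y])=X\cdot c(Y)-Y\cdot c(X),\qquad X,Y\in\frs,
\end{equation}
then there is an $m\in M$ such that $c(X)=X\cdot m$ for all $X$.

In \cite{FiRa}, the center is dealt with by combining an observation of \cite{CoFe} with the solvability of unimodular symplectic Lie algebras \cite{Chu,LicMed}.
Whitehead's lemma gives the conclusion directly.

\begin{proposition}\label{center}
A unimodular non-solvable Lie algebra $\frg$ with a closed $\G_2$-structure $\f$ has trivial center.
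\end{proposition}
\begin{proof}
Let $\frs\neq0$ be a Levi factor of $\frg$, and suppose that $\xi\neq0$ is central. The 2-form $\omega=\iota_\xi\f$ is closed, since $d\omega=\xi\cdot\f=0$.
The equation $d\omega(X,Y,\cdot)=0$ is \eqref{cocycle} for the map $\frs\rightarrow\frg^*$, $X\mapsto\iota_X\omega$.
So there is a $\theta\in\frg^*$ with $\iota_X\omega=X\cdot\theta=\iota_Xd\theta$ for all $X\in\frs$.
The kernel of the closed form $\omega_0=\omega-d\theta$ contains $\frs\oplus\R\xi$, which has codimension at most three. Therefore $\omega_0\W\omega_0=0$, and
\[
6\,b_\f(\xi,\xi)=\omega\W\omega\W\f=d\big(\theta\W(2\omega_0+d\theta)\W\f\big).
\]
The right-hand side vanishes by unimodularity, a contradiction.
\end{proof}

\section{Centerless unimodular non-solvable Lie algebras}\label{SStruct}
Write $\frg=\frs\ltimes\frr$ for a Levi decomposition, with $\frs$ semisimple and $\frr$ the radical, and let $\frn$ be the nilradical, i.e., the largest nilpotent ideal.
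We shall use that $[\frg,\frr]\subseteq\frn$, that $\frs$-modules are completely reducible, and that one-dimensional $\frs$-modules are trivial (see \cite[Ch.~II, III]{Jac}).
The nonzero semisimple Lie algebras of dimension at most seven have dimension three or six, and those of dimension three are $\frsl(2,\R)$ and $\frso(3)$.

\begin{lemma}\label{structure}
Let $\frg$ be a seven-dimensional unimodular non-solvable Lie algebra with trivial center. Then $\dim\frs=3$, and one of the following holds:
\begin{enumerate}[i)]
\item $\frr\cong\R^4$ is abelian, and no nonzero vector of $\frr$ commutes with $\frs$;
\item $\frn\cong\R^3$ is abelian and $\frr=\R T\ltimes\frn$, where $[\frs,T]=0$ and $A\coloneqq\ad_T|_\frn$ is traceless and invertible.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\dim\frs=6$, the line $\frr$ is central. So $\dim\frs=3$ and $\dim\frr=4$.

Suppose first that $\frr$ is nilpotent, and let $\frz\neq0$ be its center. A one-dimensional $\frs$-submodule of $\frz$ would be central in $\frg$, so there is none.
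In particular $\dim\frz\geq2$, and the nilpotent Lie algebra $\frr/\frz$, having dimension at most two, is abelian.
Then $[\frr,\frr]$ is a submodule of $\frz$ of dimension at most $\dim\Lambda^2(\frr/\frz)\leq1$. Hence it is zero, and i) holds.

Suppose now that $\dim\frn\leq3$. By unimodularity and the inclusion $[\frg,\frr]\subseteq\frn$, the radical acts on $\frn$ by traceless derivations.
If $\dim\frn\leq2$, then $\frn$ is abelian, so the image of $\frr$ in $\frsl(\frn)$ is abelian and has dimension at most one.
The kernel $\frk$ is then an ideal of $\frg$ of dimension at least three. It is nilpotent, as $[\frk,[\frk,\frk]]\subseteq[\frk,\frn]=0$, which is absurd.

Thus $\frn$ is either $\R^3$ or the Heisenberg algebra. A derivation of the latter acts on the one-dimensional center by half its trace, so this line would be central in $\frg$.
Hence $\frn\cong\R^3$. Let $\R T$ be an $\frs$-invariant complement of $\frn$ in $\frr$. Then $[\frs,T]=0$, and $A$ is traceless and not nilpotent.
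Traceless endomorphisms of rank at most one are nilpotent, so the $\frs$-module $\ker A$ has dimension at most one. It is therefore central in $\frg$, hence zero.
\end{proof}

The list in the Main Theorem comes from putting $A$ in real Jordan form. To see this, note that the structure equations of every $\frq_i$ can be written as
\begin{equation}\label{streq}
\begin{aligned}
de^1&=-e^{23},\qquad de^2=-2e^{12},\qquad de^3=2e^{13},\qquad dt=0,\\
du^1&=-\eps\,(e^1\W u^1+e^2\W u^2)-t\W(B_{11}u^1+B_{12}u^2),\\
du^2&=-\eps\,(e^3\W u^1-e^1\W u^2)-t\W(B_{21}u^1+B_{22}u^2),\\
du^3&=(\tr B)\,t\W u^3,
\end{aligned}
\end{equation}
with the 1-forms $t,u^1,u^2,u^3$, the number $\eps$ and the matrix $B$ of Table \ref{tab}.
These equations describe a unimodular Lie algebra of type ii), in which $\frs=\frsl(2,\R)$, the form $t$ is dual to $T$, and $A=\diag(B,-\tr B)$.
The action of $\frs$ on $\frn=\R^2\oplus\R$ is trivial if $\eps=0$, and it is the standard one on the first summand if $\eps=1$.

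\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.9}
\begin{tabular}{|c|c|c|c|}
\hline
$\frg$ & $(t,u^1,u^2,u^3)$ & $\eps$ & $B$\\ \hline\hline
$\frq_1$ & $(-e^4,e^6,2e^7,e^5)$ & $0$ & $\frac12\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$\\ \hline
$\frq_2$ & $(-e^4,e^6,e^7,e^5)$ & $0$ & $\left(\begin{smallmatrix}-\mu&0\\0&1+\mu\end{smallmatrix}\right),\quad -1<\mu\leq-\frac12$\\ \hline
$\frq_3$ & $(-e^4,e^6,e^7,e^5)$ & $0$ & $\left(\begin{smallmatrix}\mu/2&-1\\1&\mu/2\end{smallmatrix}\right),\quad \mu>0$\\ \hline
$\frq_4$ & $(-e^7,e^4,e^5,e^6)$ & $1$ & $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$\\ \hline
\end{tabular}
\vspace{0.2cm}
\caption{The Lie algebras $\frq_i$ in the form \eqref{streq}. In each row, $B+B^{\top}$ is positive definite.}\label{tab}
\end{table}

\begin{lemma}\label{normal}
A Lie algebra of type ii) is either a direct product $\frso(3)\oplus\frr$ or isomorphic to one of the $\frq_i$.
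\end{lemma}
\begin{proof}
The eigenvalues of $A$ are nonzero and add up to zero. So one of them is real and has sign opposite to the real parts of the other two.
Replacing $T$ with $-T$ if necessary, we obtain a splitting $\frn=\R^2\oplus\R$ in which $A=\diag(B,-\tr B)$ and the eigenvalues of $B$ have positive real part.
The action of $\frs$ commutes with $A$, so it preserves the splitting, and it is trivial on the line.
We are still free to conjugate $B$ and to multiply it by a positive number.

If the simple Lie algebra $\frs$ acts non-trivially on $\R^2$, it maps isomorphically onto $\frsl(2,\R)$. Then $B$ is scalar, and we get $\frq_4$.
Otherwise, $\frg$ is the direct product of $\frs$ and $\frr$. The first three rows of Table \ref{tab} are the normal forms of $B$ when, respectively,
it has a non-trivial Jordan block, it is diagonalizable over $\R$, or it has non-real eigenvalues. For $\frs=\frsl(2,\R)$, they give $\frq_1$, $\frq_2$ and $\frq_3$.
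\end{proof}

\begin{remark}\label{distinct}
The image of $\frq_i$ in $\frgl(\frn)$ is the line $\R A$ if $i\leq3$, while it contains $\frsl(2,\R)$ if $i=4$.
Hence no Levi factor of $\frq_4$ commutes with the radical. As $\R A$ determines $B$ up to conjugation and positive scaling, we also see that the list has no repetitions.
\end{remark}

\section{Lie algebras with three-dimensional nilradical}\label{SNonAb}
Here we treat case ii) of Lemma \ref{structure}, beginning with the compact Levi factor.

\begin{proposition}\label{so3}
A direct product $\frso(3)\oplus\frr$ of type ii) carries no closed $\G_2$-structure.
\end{proposition}
\begin{proof}
Suppose that $\f$ is one. Identify $\frs=\frso(3)$ with Euclidean 3-space, the bracket being the cross product. There is a unique linear map $P:\frn\rightarrow\frs$ such that
\[
\f(u,X,Y)=\langle Pu,[X,Y]\rangle,\qquad u\in\frn,\quad X,Y\in\frs.
\]
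For $v,w\in\frr$, the equation $d\f(X,Y,v,w)=0$ reads $\f([X,Y],v,w)=-\f([v,w],X,Y)$.
Since $\frs=[\frs,\frs]$, it follows that $\f(Z,v,w)=-\langle P[v,w],Z\rangle$ for all $Z\in\frs$.
Consequently, for $u\in\frn$ the 1-form $\f(Z,u,\cdot)$ vanishes on $\frn$, and its other values are
\[
\f(Z,u,T)=\langle PAu,Z\rangle,\qquad \f(Z,u,Y)=\langle[Z,Pu],Y\rangle,\quad Y\in\frs.
\]

If $P$ is singular, take $u\neq0$ in its kernel and $Z\neq0$ orthogonal to $PAu$.
If $P$ is invertible, the quadratic form $Z\mapsto\langle PAP^{-1}Z,Z\rangle$ has trace $\tr A=0$, so it vanishes at some $Z\neq0$, and we take $u=P^{-1}Z$.
In both cases $\f(Z,u,\cdot)=0$, contradicting Lemma \ref{cross}.
\end{proof}

\begin{proposition}\label{existence}
Each of the Lie algebras $\frq_1,\ldots,\frq_4$ carries a closed $\G_2$-structure.
\end{proposition}
\begin{proof}
In the notation of \eqref{streq}, let
\[
f^1=e^1,\qquad f^2=-\tfrac12(e^2+e^3),\qquad f^3=\tfrac12(e^3-e^2),\qquad f^4=t.
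\]
Then $e^2=-f^2-f^3$, $e^3=f^3-f^2$, and $(df^1,df^2,df^3)=(2f^{23},2f^{31},-2f^{12})$. Consider
\[
\f=\pm\,u^{123}+d\left(f^1\W u^1+f^2\W u^2+f^3\W u^3\right).
\]
This form is closed: $du^{123}=0$, because $\frq_i$ acts on $\frn$ by traceless endomorphisms.
By \eqref{streq}, we have $\f=\pm u^{123}+\sum_j\omega_j\W u^j$, where
\begin{align*}
\omega_1&=(2+\eps)f^{23}+B_{11}f^{14}+B_{21}f^{24},\\
\omega_2&=(2+\eps)f^{31}+B_{12}f^{14}+B_{22}f^{24},\\
\omega_3&=-2f^{12}-(\tr B)f^{34}.
\end{align*}
The products of these 2-forms are
\[
(\omega_j\W\omega_k)_{j,k}=\begin{pmatrix}(2+\eps)(B+B^{\top})&0\\0&4\tr B\end{pmatrix}f^{1234}.
\]
The matrix is positive definite, since $B+B^{\top}$ is. So every non-trivial linear combination of the $\omega_j$ has nonzero square,
and Lemma \ref{triple} applies with $W=\frs\oplus\R T$ and $U=\frn$.
\end{proof}

\section{Lie algebras with abelian radical}\label{SAb}
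It remains to exclude case i) of Lemma \ref{structure}. There is no need to distinguish between the possible representations of $\frs$ on $\frr$.
In the spirit of \cite{Bar}, we turn a closed $\G_2$-structure into a spacelike immersion in $\Lambda^2\frr^*\cong\R^{3,3}$.
We then use the classical projection argument by which complete spacelike submanifolds of maximal dimension are graphs (compare \cite[Lemma 3.11]{SST}).

\begin{proposition}\label{abelian}
A Lie algebra of type i) carries no closed $\G_2$-structure.
\end{proposition}
\begin{proof}
Suppose that $\f$ is one. Fix a volume form $\nu$ on $\frr$. It is $\frs$-invariant, as $\frs=[\frs,\frs]$.
The identity $\alpha\W\alpha=Q(\alpha)\,\nu$ defines an invariant quadratic form $Q$ of signature $(3,3)$ on $\Lambda^2\frr^*$.

By \eqref{CE}, the equations $d\f(X,u,v,w)=0$, for $X\in\frs$ and $u,v,w\in\frr$, say that the restriction $\f|_\frr$ is $\frs$-invariant.
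Writing $\f|_\frr=\iota_\xi\nu$, we see that $\xi\in\frr$ commutes with $\frs$. Hence $\f|_\frr=0$.

Let $c(X)=(\iota_X\f)|_\frr$ for $X\in\frs$. Given a nonzero $u\in\frr$, the map
\[
\frr/\R u\rightarrow\frs^*,\qquad v\mapsto\f(u,v,\cdot)|_\frs,
\]
is injective by Lemma \ref{cross}, and so it is bijective. Thus, for every $X\neq0$ there is a $v$ with $c(X)(u,v)\neq0$.
As $u$ is arbitrary, $c(X)$ is nondegenerate, that is, $Q(c(X))\neq0$.
Changing the sign of $\nu$ if necessary, we may assume that $Q\circ c$ is positive definite on $\frs$.
Moreover, the equations $d\f(X,Y,u,v)=0$ say that $c$ satisfies \eqref{cocycle}. By Whitehead's lemma, $c(X)=X\cdot\omega$ for some $\omega\in\Lambda^2\frr^*$.

The action of $\frs$ on $\frr$ integrates to $S=\SU(2)$ or $S=\SL(2,\R)$, because $\SU(2)$ and $\SL(2,\C)$ are simply connected.
Let $h$ be the left-invariant Riemannian metric on $S$ determined by $Q\circ c$. It is homogeneous, hence complete.
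Choose a three-dimensional subspace $E\subset\Lambda^2\frr^*$ on which $Q$ is positive definite, and let $p$ be the $Q$-orthogonal projection onto it.
Since $Q$ is negative definite on $E^\perp$, we have $Q\circ p\geq Q$. The map
\[
F:S\rightarrow E,\qquad F(g)=p(g\cdot\omega),
\]
therefore satisfies
\[
Q\big(dF_g(gX)\big)=Q\big(p(g\cdot c(X))\big)\geq Q\big(g\cdot c(X)\big)=Q(c(X))=h(gX,gX)
\]
for all $g\in S$ and $X\in\frs$. So $F^*(Q|_E)\geq h$ is a complete Riemannian metric, for which $F$ is a local isometry.
A local isometry between connected Riemannian manifolds with complete domain is a covering map \cite[Ch.~IV, Thm.~4.6]{KoNo}.
Hence $S$ is diffeomorphic to $E\cong\R^3$. This is impossible, as $\SU(2)$ is compact and $\SL(2,\R)$ is not simply connected.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\frg$ be unimodular and non-solvable, with a closed $\G_2$-structure. By Proposition \ref{center}, Lemma \ref{structure} applies, and by Proposition \ref{abelian}, $\frg$ is of type ii).
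Lemma \ref{normal} and Proposition \ref{so3} show that it is isomorphic to one of the $\frq_i$.
Conversely, the $\frq_i$ are unimodular and non-solvable, and they carry closed $\G_2$-structures by Proposition \ref{existence}.
For $i\leq3$ we have $\eps=0$, so $\frq_i$ is the direct product of $\frsl(2,\R)$ and $\frr=\R T\ltimes\frn$, and $\frr$ is centerless because $A$ is invertible.
The assertion on $\frq_4$ is contained in Remark \ref{distinct}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar} D.~Baraglia. Moduli of coassociative submanifolds and semi-flat G$_2$-manifolds. {\em J. Geom. Phys.} {\bf 60} (2010), 1903--1918. arXiv:0902.2135.

\bibitem{Bry} R.~L.~Bryant. Some remarks on G$_2$-structures. In {\em Proceedings of G\"okova Geometry-Topology Conference 2005}, 75--109, 2006.

\bibitem{Chu} B.-Y.~Chu. Symplectic homogeneous spaces. {\em Trans. Amer. Math. Soc.} {\bf 197} (1974), 145--159.

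\bibitem{CoFe} D.~Conti and M.~Fern\'andez. Nilmanifolds with a calibrated G$_2$-structure. {\em Differential Geom. Appl.} {\bf 29} (2011), 493--506.

\bibitem{Fer} M.~Fern\'andez. An example of a compact calibrated manifold associated with the exceptional Lie group G$_2$. {\em J. Differential Geom.} {\bf 26} (1987), 367--370.

\bibitem{FiYa} J.~Fine and C.~Yao. Hypersymplectic 4-manifolds, the G$_2$-Laplacian flow, and extension assuming bounded scalar curvature. {\em Duke Math. J.} {\bf 167} (2018), 3533--3589. arXiv:1704.07620.

\bibitem{FMR} A.~Fino, L.~Mart\'in-Merch\'an, and A.~Raffero. Exact G$_2$-structures on compact quotients of Lie groups. arXiv:2108.11664.

\bibitem{FiRa} A.~Fino and A.~Raffero. Closed G$_2$-structures on non-solvable Lie groups. {\em Rev. Mat. Complut.} {\bf 32} (2019), 837--851. arXiv:1712.09664.

\bibitem{FRS} A.~Fino, A.~Raffero, and F.~Salvatore. Closed G$_2$-structures on unimodular Lie algebras with non-trivial center. {\em Transform. Groups} {\bf 29} (2024), 77--102.

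\bibitem{Hit} N.~Hitchin. Stable forms and special metrics. In {\em Global differential geometry: the mathematical legacy of Alfred Gray}, Contemp. Math. {\bf 288}, 70--89. Amer. Math. Soc., 2001.

\bibitem{Jac} N.~Jacobson. {\em Lie algebras}. Interscience, 1962.

\bibitem{KoNo} S.~Kobayashi and K.~Nomizu. {\em Foundations of differential geometry}, Vol.~I. Interscience, 1963.

\bibitem{LicMed} A.~Lichnerowicz and A.~Medina. On Lie groups with left-invariant symplectic or K\"ahlerian structures. {\em Lett. Math. Phys.} {\bf 16} (1988), 225--235.

\bibitem{Mil} J.~Milnor. Curvatures of left invariant metrics on Lie groups. {\em Adv. Math.} {\bf 21} (1976), 293--329.

\bibitem{Mub} G.~M.~Mubarakzyanov. On solvable Lie algebras. {\em Izv. Vyssh. Uchebn. Zaved. Mat.} (1963), no.~1, 114--123.

\bibitem{SST} A.~Seppi, G.~Smith, and J.~Toulisse. On complete maximal submanifolds in pseudo-hyperbolic space. arXiv:2305.15103.

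\bibitem{Tur} P.~Turkowski. Low-dimensional real Lie algebras. {\em J. Math. Phys.} {\bf 29} (1988), 2139--2144.

\end{thebibliography}

\end{document}
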